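# Rigidity of the Torelli, Prym, spin and covering morphisms by the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Codogni, González-Alonso and Torelli proved that, in genus at least 3, the Torelli, Prym, spin-Torelli and covering morphisms have no non-trivial first-order deformations. We give a short, elementary proof of all four theorems. Like theirs, it uses the existence of complete curves in $M_g$. The Fujita decomposition and all the other positivity theorems are replaced by Riemann's bilinear relations, the maximum principle and the Cauchy–Schwarz inequality.

## 1. Introduction

We work over $\mathbb C$ and assume $g\ge 3$. We consider the following moduli stacks:

- $\mathcal M_g$, of smooth curves of genus $g$, with coarse space $M_g$;
- $\mathcal R_g$ and $\mathcal S_g$, of such curves with a connected étale double cover, respectively a theta characteristic;
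- $\mathcal A_g$, of principally polarized abelian varieties, and its finite étale cover $\mathcal N_g$, which records a symmetric theta divisor.

**Theorem** ([CGT, Theorems 1.1–1.4]). *Let $f\colon X\to Y$ be one of the following:*

* *(a) the Torelli morphism $\mathcal M_g\to\mathcal A_g$;*
* *(b) the Prym morphism $\mathcal R_g\to\mathcal A_{g-1}$;*
* *(c) the spin-Torelli morphism $\mathcal S_g\to\mathcal N_g$;*
* *(d) the morphism $\mathcal M_g\to\mathcal M_h$ defined by a finite unramified characteristic cover of surfaces.*

*Then $f^*T_Y$ has no non-zero holomorphic section. Hence every first-order deformation of $f$ with fixed source and target is trivial.*

### Previous work

The proof in [CGT] restricts to a complete curve in $M_g$ through a general point and with a general tangent direction. For (a)–(c) it then uses four results:

- Fujita's decomposition of the Hodge bundle into an ample and a unitary flat summand [CD];
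- the inclusion of the flat summand in the kernel of the infinitesimal variation of Hodge structure;
- a maximal rank lemma of Lee and Pirola [LP];
- the ampleness of symmetric powers of an ample bundle.

For (d) it uses Esnault and Viehweg's theorem that $\pi_*\omega^{\otimes2}$ is ample [EV].

There is also a route to (a) through the work of Faltings [Fal] and Peters [Pe], which combines Hodge theory with the irreducibility of the monodromy. Versions of this route are described by Cheng [Ch, §1.2], who also proves the analogue of (a) in positive characteristic. Part (d) can alternatively be deduced from Arakelov's rigidity theorem [Ar]. Related results are the global rigidity of the Torelli and Prym maps [Far, Se1] and the local rigidity of covering constructions [Se2].

### What is new

The contribution of this note is the proof. All four parts follow from one statement, Proposition 3: *a non-negative plurisubharmonic function on the total space of the Hodge bundle that is homogeneous of positive degree is zero.*

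We use none of the results listed above. In particular, we need no theory of ample vector bundles, curvature formula, differential of the period map, or description of a monodromy group.

The proof applies unchanged to finite étale covers of the sources, and to non-characteristic covers in (d). It also shows that the composite $\mathcal M_g\to\mathcal M_h\to\mathcal A_h$ is infinitesimally rigid when the cover is abelian (Section 6). This is a case of a question left open in [CGT, §6].

### Sources of the ideas

Applying the maximum principle to Hodge norms goes back to Griffiths [Gr]. The sections in Lemma 2 come from the classical bounded realization of Siegel space; see [LS] for such sections in general. Step 3 of Proposition 3 is the classical length–area estimate. Section 5 is an infinitesimal version of the familiar fact that an abelian differential is locally determined by its absolute and relative periods.

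## 2. Setting

**Deformations.** Let $f\colon X\to Y$ be a morphism of smooth Deligne–Mumford stacks. In étale charts, an extension of $f$ to $X\times\operatorname{Spec}\mathbb C[\varepsilon]/(\varepsilon^2)$ acts on functions by $f^*+\varepsilon D$, where $D$ is a derivation. These derivations glue to a section of $f^*T_Y$, and the extension is trivial if this section is zero. So it suffices to prove the vanishing assertion of the Theorem.

**Families.** Let $\Sigma$ be a closed oriented surface of genus $g$, with mapping class group $\mathrm{Mod}$ and Teichmüller space $\mathcal T$. Let $p\colon\Sigma'\to\Sigma$ be a connected finite unramified cover. For (a) and (c), $p$ is the identity.

The universal curve $\mathcal C\to\mathcal T$ is topologically a product. So $p$ defines a holomorphic family of covers $\mathcal C'\to\mathcal C\to\mathcal T$, with fibres $C'_t\to C_t$.

Let $\Gamma$ be a group that acts holomorphically on this family, and acts on $\mathcal C\to\mathcal T$ through a finite-index subgroup of $\mathrm{Mod}$. *Invariant* will mean $\Gamma$-invariant. Each connected component of each source $X$ in the Theorem is $[\mathcal T/\Gamma]$ for such a group:

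- in (a), $\Gamma=\mathrm{Mod}$;
- in (c), $\Gamma$ is the stabilizer of a spin structure;
- in (b) and (d), $\Gamma$ is a group of mapping classes equipped with lifts to $\Sigma'$.

We allow $\Gamma\to\mathrm{Mod}$ to have a kernel, so conventions about deck transformations and choices of lifts do not matter. A section over a component of $X$ is an invariant section over $\mathcal T$.

**Two classical facts.** Put
$$H=H^1(\Sigma',\mathbb C),\qquad Q(\alpha)=\frac i2\int_{\Sigma'}\alpha\wedge\bar\alpha,\qquad F_t=H^0(C'_t,\Omega^1)\subset H .$$
The Hermitian form $Q$ is topological, so it does not depend on $t$.

**(R)** *The spaces $F_t$ form a holomorphic subbundle $F\subset\mathcal T\times H$. The decomposition $H=F_t\oplus\overline{F_t}$ is $Q$-orthogonal, and $Q$ is positive definite on $F_t$ and negative definite on $\overline{F_t}$.*

This is the holomorphic dependence of periods together with Riemann's bilinear relations. For $\alpha\in F_t$ we write $\|\alpha\|^2=Q(\alpha)$.

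**(C)** *Any two points of $M_g$ lie on a complete irreducible curve in $M_g$.*

Indeed, the Satake compactification of $M_g$ is projective with boundary of codimension at least 2, and one cuts it by general hypersurfaces of high degree through the two points. See [HM, Chapter 2] or [Oo]. This is where $g\ge3$ is needed.

**Plurisubharmonic functions.** All our plurisubharmonic (psh) functions are continuous. We use the maximum principle and the following observation.

**(P)** *Let $m$ be continuous. If for every point $x$ there is a psh function $v\le m$ with $v(x)=m(x)$, then $m$ is psh.*

This holds because the sub-mean-value inequality for $v$ at $x$ implies the one for $m$.

## 3. The key proposition

**Lemma 1.** *Every invariant psh function $m$ on $\mathcal T$ is constant.*

*Proof.* Choose a torsion-free finite-index subgroup $G\subset\mathrm{Mod}$ preserving $m$. Then $m$ descends to the connected manifold $\mathcal T/G$, and the map $q\colon\mathcal T/G\to M_g$ is finite and open.

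Fix $x\in M_g$. Given $y\in\mathcal T/G$, use (C) to join $q(y)$ to $x$ by a complete irreducible curve $B$. An irreducible component of $q^{-1}(B)$ through $y$ is a compact curve mapping onto $B$, and $m$ is constant on it by the maximum principle. So $m$ takes its values in the finite set $m(q^{-1}(x))$. Being continuous, it is constant. ∎

**Lemma 2.** *Every $\alpha\in F_{t_0}$ extends to a holomorphic section $t\mapsto\alpha_t$ of $F$ over $\mathcal T$ such that $\|\alpha_t\|\le\|\alpha\|$, with equality only if $\alpha_t=\alpha$ in $H$.*

*Proof.* The signs of $Q$ give $F_t\cap\overline{F_{t_0}}=0$. So the projection $F_t\to F_{t_0}$ along $\overline{F_{t_0}}$ is an isomorphism, depending holomorphically on $t$. Let $\alpha_t$ be the preimage of $\alpha$. Then $\alpha_t-\alpha$ lies in $\overline{F_{t_0}}$, where $Q$ is negative definite, and
$$Q(\alpha_t)=Q(\alpha)+Q(\alpha_t-\alpha).\qquad ∎$$

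A *lifted curve* is a component of $p^{-1}(c)$, where $c$ is a simple closed curve on $\Sigma$. Consider the following condition, which clearly holds when $p$ is the identity.

**(S)** *The lifted curves span $H_1(\Sigma',\mathbb Q)$.*

**Proposition 3.** *Assume (S). Let $u\ge0$ be an invariant psh function on the total space of $F$. Suppose that, for some $k>0$, we have $u(t,\lambda\alpha)=|\lambda|^k u(t,\alpha)$ for all $\lambda\in\mathbb C$. Then $u=0$.*

*Proof.* Consider the continuous invariant function
$$m(t)=\max\{u(t,\alpha):\alpha\in F_t,\ \|\alpha\|=1\}.$$

*Step 1: $m$ is constant.* Given $t_0$, choose a unit vector $\alpha\in F_{t_0}$ attaining the maximum, and extend it by Lemma 2. The function $v(t)=u(t,\alpha_t)$ is psh, and
$$v(t)\le m(t)\,\|\alpha_t\|^k\le m(t),\qquad v(t_0)=m(t_0).\tag{1}$$
So $m$ is psh by (P), and constant by Lemma 1.

*Step 2: if $m>0$, then $\alpha$ lies in every $F_t$.* By (1), $v$ attains its maximum at $t_0$, so $v\equiv m$. If $m>0$, then (1) forces $\|\alpha_t\|=1$ for all $t$. By Lemma 2, $\alpha=\alpha_t\in F_t$.

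*Step 3: a class $\alpha$ lying in every $F_t$ is zero.* Let $c'$ be a lifted curve, covering $c$ with degree $d$. Given $L>0$, choose $t$ so that $C_t$ contains a flat cylinder of circumference $1$ and height $L$ with core isotopic to $c$. Then $C'_t$ contains a flat cylinder $A$ of circumference $d$ and height $L$ with core isotopic to $c'$.

On $A$, write the holomorphic form representing $\alpha$ as $a(z)\,dz$. Its integral over each horizontal circle is $\int_{c'}\alpha$. By Cauchy–Schwarz,
$$L\,\Big|\int_{c'}\alpha\Big|\le\iint_A|a|\,dx\,dy\le\sqrt{d\,L\,Q(\alpha)} .$$
Since $Q(\alpha)$ does not depend on $t$, letting $L\to\infty$ gives $\int_{c'}\alpha=0$. By (S), $\alpha=0$.

The vector in Step 2 has norm 1, so Steps 2 and 3 show that $m=0$. Hence $u=0$. ∎

## 4. Proof of (a), (b) and (c)

The tangent space to $\mathcal A_n$ at an abelian variety is the space of quadratic forms on its holomorphic 1-forms.

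**Torelli and spin-Torelli.** Take $p=\mathrm{id}$. Since $\mathcal N_g\to\mathcal A_g$ is étale, in both cases a section of $f^*T_Y$ over a component of $X$ is an invariant holomorphic function $s$ on $F$ that is quadratic on the fibres. Proposition 3, applied to $u=|s|$, gives $s=0$. ∎

**Prym.** We first check (S) for any cyclic cover, say of degree $n$. The defining surjection $H_1(\Sigma,\mathbb Z)\to\mathbb Z/n$ lifts to a surjection onto $\mathbb Z$. The latter is the intersection number with a non-separating simple closed curve $a_g$. Complete $a_g$ to a standard system $a_1,b_1,\dots,a_g,b_g$. Then all the lifts of the $a_i,b_i$ with $i<g$, one lift of $a_g$, and the connected curve $p^{-1}(b_g)$ form a symplectic basis of $H_1(\Sigma',\mathbb Z)$.

Now let $p$ be a double cover, with involution $\sigma$. The holomorphic 1-forms on the Prym variety are the $(-1)$-eigenspace $F_t^-\subset F_t$ of $\sigma^*$. So a section of $f^*T_Y$ is an invariant holomorphic function $s$ on $F^-$ that is quadratic on the fibres. Proposition 3, applied to $u(t,\alpha)=|s(t,\alpha-\sigma^*\alpha)|$, gives $s=0$. ∎

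**Remark (a shortcut for (a)).** For the Torelli morphism itself, Steps 2 and 3 can be skipped. By Step 1, it suffices to find one curve at which $s$ vanishes.

Take $y^2=x^{2g+1}-1$, with the automorphism $x\mapsto\zeta x$, where $\zeta=e^{2\pi i/(2g+1)}$. It multiplies the basis form $x^{j-1}dx/y$ by $\zeta^j$, for $1\le j\le g$. Since $\zeta^{j+l}\ne1$ for $1\le j,l\le g$, it preserves no non-zero quadratic form. So $s$ vanishes at this curve.

## 5. Proof of (d)

Let $p$ be any connected finite unramified cover, and let $h$ be the genus of $\Sigma'$. We do not assume (S) for $p$. Instead we use the bundle $E$ with fibres $E_t=H^0(C_t,\Omega^1)$. Proposition 3 applies to $E$, which is the bundle $F$ of the identity cover.

A section of $f^*T_{\mathcal M_h}$ is an invariant holomorphic family of classes $\xi_t\in H^1(C'_t,T_{C'_t})$. For $0\ne\alpha\in E_t$, let $Z\subset C'_t$ be the divisor of $p^*\alpha$. Contraction with $p^*\alpha$ gives an exact sequence $0\to T_{C'_t}\to\mathcal O_{C'_t}\to\mathcal O_Z\to0$, and hence an exact sequence
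$$0\to H^0(\mathcal O_Z)/\mathbb C\xrightarrow{\ \delta_\alpha\ }H^1(T_{C'_t})\xrightarrow{\ \cdot\,p^*\alpha\ }H^1(\mathcal O_{C'_t})=F_t^\vee .\tag{2}$$

*Step 1: $\xi_t\cdot p^*\alpha=0$.* On the total space of $E$, put
$$u(t,\alpha)=\max\{\,|\langle\xi_t\cdot p^*\alpha,\beta\rangle| : \beta\in F_t,\ \|\beta\|\le1\}.$$
This function is continuous, invariant and homogeneous of degree 1. Given $(t_0,\alpha_0)$, choose a maximizing $\beta$ and extend it to $\beta_t$ by Lemma 2. The holomorphic function $\langle\xi_t\cdot p^*\alpha,\beta_t\rangle$ has modulus at most $u$, with equality at $(t_0,\alpha_0)$. So $u$ is psh by (P), and $u=0$ by Proposition 3.

*Step 2: $\xi_t=0$.* By Step 1 and (2), we have $\xi_t=\delta_\alpha(\varphi)$ for a unique element $\varphi=\varphi(t,\alpha)$ of trace zero in the finite-dimensional algebra $H^0(\mathcal O_Z)$.

Over the complement of the zero section of $E$, the divisors $Z$ form a finite flat family of degree $2h-2$. So these algebras form a holomorphic vector bundle, and (2) is an exact sequence of holomorphic vector bundles. Hence $\varphi$ depends holomorphically on $(t,\alpha)$. Since $\delta_{\lambda\alpha}=\lambda^{-1}\delta_\alpha$, we also have $\varphi(t,\lambda\alpha)=\lambda\varphi(t,\alpha)$.

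For each $k\ge1$, it follows that $\operatorname{tr}(\varphi^k)$ is an invariant holomorphic function, homogeneous of degree $k$. It extends by zero across the zero section, continuously and therefore holomorphically. Applying Proposition 3 to its modulus gives
$$\operatorname{tr}(\varphi^k)=0\qquad\text{for all }k\ge1 .$$

Now fix $t$. The canonical system of $C_t$ has no base points, so we may choose $\alpha$ with simple zeros. As $p$ is unramified, $Z$ is reduced. Thus $\sum_{x\in Z}\varphi(x)^k=0$ for all $k\ge1$. Newton's identities give $\varphi=0$, and so $\xi_t=0$. This completes the proof of the Theorem. ∎

## 6. Jacobians of abelian covers

**Corollary 4.** *If $p$ satisfies (S), then the morphism $[\mathcal T/\Gamma]\to\mathcal A_h$ given by $t\mapsto J(C'_t)$ is infinitesimally rigid. This applies to every abelian cover, and in particular to the composite $\mathcal M_g\to\mathcal M_h\to\mathcal A_h$ when the cover in (d) is abelian.*

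*Proof.* The first assertion follows from Proposition 3 exactly as (a) does.

Condition (S) is known for abelian covers (see [BPS]), and we include the short argument. The classes in $H$ with zero period on every lifted curve form a representation of the deck group. If it is non-zero, it contains an eigenvector, with character $\chi$. This eigenvector is pulled back from a class on the cyclic cover $\Sigma'/\ker\chi$ of $\Sigma$. That class also has zero period on every lifted curve, so it is zero by Section 4. This is a contradiction. ∎

Condition (S) fails for some non-abelian covers [Kl], and we make no claim about the composite in that case.
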